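\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\A{\mathbb A}
\newcommand\Ms{\mathbb M^{2\times2}_{\rm sym}}
\newcommand\HH{\mathcal H}
\newcommand\F{\mathcal F}
\newcommand\W{\mathcal W}
\newcommand\Su{\mathcal S}
\newcommand\Q{\mathcal Q}
\newcommand\Y{\mathcal Y}
\newcommand\ep{\varepsilon}
\newcommand\vt{\vartheta}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the Young-Dupr\'e law]{A short proof of the Young-Dupr\'e law for epitaxially-strained thin films}
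\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davoli and Piovano showed that local minimizers of a planar energy for heteroepitaxial films meet the substrate at the Young-Dupr\'e angle, provided that the substrate is at least as stiff as the film. We give a short and self-contained proof. The Airy stress function removes the need for Lipschitz regularity of the profile, and the regularity theory of transmission problems is replaced by one translation and an ordinary differential equation. The angle is then obtained from two competitors. If the elasticity tensors of film and substrate differ, the law is shown to hold at every contact point, so that vertical cuts and two-sided cusps cannot reach the substrate. If they coincide, contact points with two vertical tangents are not covered, as in the original proof.
\end{abstract}

\maketitle
\tableofcontents

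\section{Introduction}

The \emph{Young-Dupr\'e law} expresses the angle at which a drop meets a flat support in terms of three surface tensions. It is also applied to crystalline films grown on crystalline substrates, where it is less evident. The \emph{mismatch} between the two lattices strains the film, and the stress may be unbounded exactly at the corner whose amplitude is to be determined. Davoli and Piovano proved in \cite{DP} that this singularity does not affect the angle. The purpose of this paper is to give a simpler proof of their contact-angle theorem (see Theorem \ref{thm:YD}, and Remark \ref{rk:compare} for the exact relation between the two statements). The second theorem of \cite{DP}, on the higher regularity of the profile, is neither used nor reproved.

\subsection{The Young-Dupr\'e law}
Let $\gamma_f>0$, $\gamma_s>0$, and $\gamma_{fs}\le\gamma_s$ be the tensions of the film/gas, substrate/gas, and film/substrate interfaces. According to \cite{Du,Y}, the contact angle $\theta$ satisfies
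\begin{equation}\label{eq:beta}
\cos\theta=\beta:=\frac{\min\{\gamma_f,\gamma_s-\gamma_{fs}\}}{\gamma_f}\in[0,1].
\end{equation}
For liquid drops, a general rigorous treatment can be found in \cite{DM}. For elastic films with $\beta=1$, and with the same elasticity tensor as the substrate, the zero-angle condition is due to Fonseca, Fusco, Leoni, and Morini \cite{FFLM}. Arbitrary $\beta$ and two different materials were treated in \cite{DP}, and we know of no other proof in that generality. A dynamic version of the law, for a regularized energy on a rigid substrate, is studied in \cite{DFL}.

\subsection{The thin-film model}
We consider the model derived in \cite{DP2}. The thickness of the film is a function $h:[a,b]\to[0,+\infty)$, and film and substrate together fill
$$\Omega_h:=\{(x,y):\,a<x<b,\ y<h(x)\}.$$
A displacement $u:\Omega_h\to\R^2$, with strain $Eu:={\rm sym}\,\nabla u$, stores the elastic energy
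$$\W(u,h):=\frac12\int_{\Omega_h}\C(y)(Eu-E_0(y)):(Eu-E_0(y))\,dx\,dy.$$
Here $\C(y)=\C_f$ and $E_0(y)=e_0\,{\bf e_1}\otimes{\bf e_1}$ for $y>0$, with $e_0\ge0$, whereas $\C(y)=\C_s$ and $E_0(y)=0$ for $y<0$. The total energy is
\begin{equation}\label{eq:F}
\F(u,h):=\W(u,h)+\gamma_f\,\Su(h)+\gamma_{fs}(b-a),
\end{equation}
where
$$\Su(h):=\HH^1(\tilde\Gamma_h\cap\{y>0\})+\beta\,\HH^1(\tilde\Gamma_h\cap\{y=0\})+2\,\HH^1(\Gamma_h^{cut}).$$
The set $\tilde\Gamma_h$ is the graph of $h$ completed by its jumps, and $\Gamma_h^{cut}$ is the union of its vertical cuts (see Subsection \ref{sub:setting}).

\subsection{Organization of the paper and methodology}
The general plan is that of \cite{FFLM,DP}. One shows by a blow-up that the elastic energy in a ball of radius $r$ around a contact point is small compared with $r$, and then compares lengths. In \cite{DP} this requires the internal-ball condition of \cite{CL,DP2}, a Lipschitz description of the profile, Korn and extension estimates on the rescaled domains, and the $H^{3/2+\ep}$-regularity theorem of Knees and S\"andig \cite{KS} for transmission problems in corners. Valleys, island borders, and jumps are then examined separately. None of these results is used here, and a single comparison covers all cases.

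Section \ref{sec:main} contains the setting and the statement. In Section \ref{sec:prop} we first show, by comparison with parabolas, that the profile has one-sided tangents at contact points. This is a light form of the idea of \cite{CL}. We then pass to the \emph{Airy function}, which we construct by duality, as done for cracks in \cite{Ch,BCL} (see also \cite{LLN}, where a monotonicity formula is proved for a single material). The Airy function extends by zero across the profile. Thus the blow-up takes place in a fixed ball, and the cost of adding material is estimated by the Hahn-Banach theorem, whatever the regularity of the profile.

If the energy did not decay, the compactness of dilations would produce a homogeneous solution in a cone with stress at least as singular as $r^{-1/2}$. We exclude it in Lemma \ref{lem:cone} by testing its equation with its own translate. Translations of this kind go back to Nirenberg. They are used on Lipschitz domains in \cite{Sa} and for composites in \cite{KS}, and the related Rellich identity is a classical tool for corner exponents \cite{KMR}. Except for the slit plane, the conclusion of Lemma \ref{lem:cone} is known from \cite{KS}; our contribution is the direct argument. Finally, the angle is computed in Section \ref{sec:YD}.

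\section{Main results}\label{sec:main}

\subsection{Mathematical setting}\label{sub:setting}
We keep the notation of \cite{DP}. Let $AP(a,b)$ be the class of lower semicontinuous functions $h:[a,b]\to[0,+\infty)$ of finite pointwise variation, and let
$$X:=\{(u,h):\,h\in AP(a,b),\ u\in H^1_{\rm loc}(\Omega_h;\R^2)\}.$$
For $x\in(a,b)$, let $h^-(x)$ and $h^+(x)$ be the smaller and the larger of the one-sided limits $h(x\pm)$. With $x$ ranging in $(a,b)$, we set
\begin{align*}
\tilde\Gamma_h&:=\{(x,y):\,h^-(x)\le y\le h^+(x)\},\\
\Gamma_h^{cut}&:=\{(x,y):\,h(x)\le y<h^-(x)\},\\
\Gamma_h^{jump}&:=\overline{\{(x,y)\in\tilde\Gamma_h:\,h^-(x)<h^+(x)\}}.
\end{align*}
The \emph{contact set} is $Z_h:=\{x\in(a,b):h(x)=0\}$, which we identify with $Z_h\times\{0\}$. We denote by $I_h$ the family of the connected components $(c,d)$ of its interior. Their endpoints in $(a,b)$ are the \emph{island borders}, and the points of
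$$P_h:=Z_h\setminus\bigcup_{(c,d)\in I_h}[c,d]$$
are the \emph{valleys}. The \emph{contact angles} $\theta^\pm(x)\in[0,\pi/2]$ at $x\in Z_h$ are defined by
\begin{equation}\label{eq:angles}
\tan\theta^\pm(x):=\lim_{t\downarrow0}\frac{h(x\pm t)}{t}\in[0,+\infty].
\end{equation}
In particular, the angle is $\pi/2$ along a vertical wall or a cut. Finally, we write $\Omega_h^+:=\Omega_h\cap\{y>0\}$.

\begin{definition}
Let $\mu>0$. A configuration $(u,h)\in X$ of finite energy is a \emph{$\mu$-local minimizer} of $\F$ if $\F(u,h)\le\F(v,g)$ whenever $(v,g)\in X$, $|\Omega_g^+|=|\Omega_h^+|$, and $|\Omega_g\Delta\Omega_h|\le\mu$.
\end{definition}

\subsection{Statement of the main result}
Both materials are isotropic, with Lam\'e coefficients $\mu_f,\lambda_f$ and $\mu_s,\lambda_s$. We put $\kappa_f:=\mu_f+\lambda_f$, $\kappa_s:=\mu_s+\lambda_s$, and
$$N_h:=\begin{cases}\emptyset&\text{if }\C_f\ne\C_s,\\
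\{x\in Z_h:\,\theta^-(x)=\theta^+(x)=\pi/2\}&\text{if }\C_f=\C_s.\end{cases}$$

\begin{theorem}[Contact-angle conditions]\label{thm:YD}
Assume the quasi-monotonicity condition
\begin{equation}\label{eq:mono}
\mu_s\ge\mu_f>0\quad\text{and}\quad\kappa_s\ge\kappa_f>0,
\end{equation}
and let $(u,h)$ be a $\mu$-local minimizer of $\F$. Then the limits \eqref{eq:angles} exist at every point of $Z_h$, and the following assertions hold:
\begin{enumerate}
\item[1.] For every $p\in P_h\setminus N_h$ we have $\theta^-(p)=\theta^+(p)=\arccos\beta$. For every $(c,d)\in I_h$ we have $\theta^-(c)=\arccos\beta$ if $c>a$, and $\theta^+(d)=\arccos\beta$ if $d<b$.
\item[2.] If $\beta<1$, then $P_h\subset N_h$.
\item[3.] If $\beta\ne0$, then $\Gamma_h^{jump}\cap Z_h\subset N_h$.
\end{enumerate}
\end{theorem}

Outside $N_h$ there are thus two scenarios.
\begin{description}
\item[Wetting regime] If $\beta=1$, the profile is tangent to the substrate.
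\item[Dewetting regime] If $\beta<1$, there are no valleys, and every island meets the exposed substrate at the angle \eqref{eq:beta}.
\end{description}

\begin{remark}[Comparison with {\cite[Theorem 2.3]{DP}}]\label{rk:compare}
We use the numbering of the arXiv version. In \cite{DP}, Assertions 1.\ and 2.\ concern the contact points which lie on no cut or jump and have no vertical tangent. Such points are never in $N_h$, so both assertions are recovered in full. Assertion 3.\ is stated there as $\Gamma_h^{jump}\cap Z_h=\emptyset$, and this is what we obtain if $\C_f\neq\C_s$.

If $\C_f=\C_s$, our Assertion 3.\ is weaker than that wording. It leaves open that a vertical wall reaches the substrate at a point where the profile on the opposite side also has a vertical tangent. This configuration is not treated by the proof in \cite{DP} either: the proof of \cite[Proposition 4.1]{DP} starts from three alternatives $(c_1)$--$(c_3)$, in each of which $h$ is Lipschitz on at least one side. The blow-up at such a point is a crack in a homogeneous body, whose energy in a ball of radius $r$ can be of order $r$. We neither prove nor disprove that the configuration occurs.

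On the other hand, for $\C_f\ne\C_s$ the theorem shows that cuts and two-sided cusps do not reach the substrate, a possibility left open in \cite{DP}. This agrees with the classical fact that the singularity of a crack weakens when its tip meets a stiffer material \cite{ZW}.
\end{remark}

\section{Properties of local minimizers}\label{sec:prop}

From now on \eqref{eq:mono} holds and $(u,h)$ is a fixed $\mu$-local minimizer. We may assume that $m:=|\Omega_h^+|>0$, since otherwise $h=0$ in $(a,b)$. Dividing by $\gamma_f$ and dropping the constant in \eqref{eq:F}, we may also assume that $\F=\W+\Su$. The problem is invariant under horizontal translations and reflections. Hence we always place the contact point under study at the origin, and we write $\theta^\pm:=\theta^\pm(0)$ and $B_r:=B(0,r)$.

\subsection{Existence of tangents}
A \emph{path} is a rectifiable curve in $\{y\ge0\}$ along which $x$ does not decrease. Its \emph{cost} is its length, with the part on the $x$-axis weighted by $\beta$. The \emph{path of $h$} follows the graph from left to right and, at a discontinuity $x$, goes down from height $h(x-)$ to $h(x)$ and then up to $h(x+)$. It runs once through $\tilde\Gamma_h$ and twice through the cuts, so that its cost is $\Su(h)$.

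All our competing profiles are built as follows. Replace an arc of the path of $h$ by another path with the same endpoints, and let $g(x)$ be the lowest height of the resulting curve over $x$. Then $g\in AP(a,b)$. The path of $g$ differs from that curve only by the omission of vertical detours, and hence
\begin{equation}\label{eq:replace}
\text{cost of the old arc}-\text{cost of the new arc}\le\Su(h)-\Su(g).
\end{equation}

As in \cite{FFLM,DP2}, we begin by removing the volume constraint. A vertical stretching suffices.

\begin{lemma}\label{lem:pen}
There exist $\Lambda,\delta_0>0$ such that $\F(u,h)\le\F(v,g)+\Lambda|\Omega_g\Delta\Omega_h|$ for every $(v,g)\in X$ with $|\Omega_g\Delta\Omega_h|\le\delta_0$.
\end{lemma}

\begin{proof}
Let $\delta_0:=\min\{\mu,m\}/2$. We may assume that $\F(v,g)\le\F(u,h)$. The number $s:=m/|\Omega_g^+|$ satisfies $s\in[2/3,2]$ and $|s-1|\le2|\Omega_g\Delta\Omega_h|/m$. Moreover, $|\Omega_{sg}^+|=m$ and $|\Omega_{sg}\Delta\Omega_h|\le2|\Omega_g\Delta\Omega_h|\le\mu$. Let $L:={\rm diag}(1,1/s)$ and $v_s(z):=Lv(Lz)$ for $z\in\Omega_{sg}$. The map $L$ preserves the sign of $y$, and $LE_0L=E_0$, so that
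$$(Ev_s-E_0)(z)=L\,(Ev-E_0)(Lz)\,L.$$
Thus $\W(v_s,sg)\le(1+C|s-1|)\W(v,g)$. The stretching increases the length of the path of $g$ at most by the factor $1+|s-1|$, and does not change its part on the $x$-axis. Therefore
$$\F(u,h)\le\F(v_s,sg)\le\F(v,g)+C|s-1|\big(\F(u,h)+b-a\big).\qedhere$$
\end{proof}

If $g\le h$ we can take $v=u$, and we obtain
\begin{equation}\label{eq:remove}
\Su(h)-\Su(g)\le\Lambda\int_a^b(h-g)\,dx\qquad\text{if }g\le h\text{ and }\int_a^b(h-g)\,dx\le\delta_0.
\end{equation}

\begin{proposition}\label{prop:tangent}
Let $0\in Z_h$. Then:
\begin{enumerate}
\item[1.] The angles $\theta^\pm$ exist.
\item[2.] If both are smaller than $\pi/2$, then $h$ is continuous in a neighborhood of $0$.
\item[3.] If $\beta<1$ and $\theta^+=0$, then $h$ vanishes in a right neighborhood of $0$. The same holds on the left.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1} (Comparison with parabolas). Given $M>0$, choose $K$ such that $2K>\Lambda(1+(M+1)^2)^{3/2}$, and let $\delta:=\min\{1/K,\delta_0/\sup h\}$. Suppose that $0<x_2-x_1\le\delta$, and that the affine function $\ell$ which agrees with $h$ at $x_1$ and $x_2$ satisfies $|\ell'|\le M$. We claim that
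\begin{equation}\label{eq:parabola}
h(x)\le\bar h(x):=\ell(x)+K(x-x_1)(x_2-x)\quad\text{for }x\in[x_1,x_2].
\end{equation}
Otherwise, let $(s,t)$ be a component of the open set $\{x\in(x_1,x_2):h(x)>\bar h(x)\}$. We have $h(s)\le\bar h(s)\le h(s+)$ and $h(t)\le\bar h(t)\le h(t-)$. So the path of $h$ contains an arc $\gamma$ from $(s,\bar h(s))$ to $(t,\bar h(t))$ lying above the graph of $\bar h$. Since $|\bar h'|\le M+1$, the function $n:=\bar h'/\sqrt{1+\bar h'^2}$ satisfies $-n'>\Lambda$. Integrating by parts along $\gamma$, we find
\begin{align*}
{\rm length}(\gamma)\ge\int_\gamma\frac{dx+\bar h'\,dy}{\sqrt{1+\bar h'^2}}
&=\int_s^t\sqrt{1+\bar h'^2}\,dx+\int_\gamma n\,d(y-\bar h(x))\\
&>\int_s^t\sqrt{1+\bar h'^2}\,dx+\Lambda\int_s^t(h-\bar h)\,dx.
\end{align*}
Since $\bar h>0$ in $(s,t)$, costs equal lengths here. Replacing $\gamma$ by the graph of $\bar h$ thus contradicts \eqref{eq:replace} and \eqref{eq:remove}.

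\textbf{Step 2} (Assertions 1.\ and 2.). Let $l:=\liminf_{t\downarrow0}h(t)/t$. If $l=+\infty$, the limit exists. If not, choose $t_k\downarrow0$ with $h(t_k)/t_k\to l$. For large $k$, \eqref{eq:parabola} with $M=l+1$ gives $h(x)/x\le h(t_k)/t_k+Kt_k$ on $(0,t_k)$, and the limit exists again.

If $\theta^\pm<\pi/2$, there is $M$ such that $h\le Mt/2$ on $[-t,t]$ for all small $t$. Fix such a $t\le\delta/2$, and let $|x|<t/2$. By \eqref{eq:parabola} on $[-t,x]$ and on $[x,t]$ we have $h(x\pm)\le h(x)$. Being lower semicontinuous, $h$ is continuous at $x$.

\textbf{Step 3} (Assertion 3.). Let $m(t):=|\{h>0\}\cap(0,t)|$. The arc from the origin to $(t,h(t))$ costs at least $\beta t+(1-\beta)m(t)$. We replace it by a horizontal and a vertical segment, of total cost $\beta t+h(t)$. For small $t$, \eqref{eq:remove} yields
$$(1-\beta)m(t)-h(t)\le\Lambda\,m(t)\sup_{(0,t)}h\le\tfrac12(1-\beta)m(t),$$
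so that $(1-\beta)m(t)\le2h(t)=o(t)$. Hence $h$ is not positive on a whole right neighborhood of $0$, and $h(t)=0$ for some small $t>0$. For this $t$ we get $m(t)=0$, and the open set $\{h>0\}\cap(0,t)$ is empty.
\end{proof}

\subsection{The Airy function}
We recall the compatibility theorem of Saint-Venant (see, e.g., \cite{ACGK}), with its short planar proof. Here $\cof M$ is the cofactor matrix of $M$.

\begin{lemma}\label{lem:SV}
Let $U\subset\R^2$ be open and simply connected, and let $e\in L^2(U;\Ms)$. Then $e=Ev$ for some $v\in H^1_{\rm loc}(U;\R^2)$ if and only if $\int_Ue:\cof D^2\psi=0$ for all $\psi\in C_c^\infty(U)$.
\end{lemma}

\begin{proof}
Necessity follows from ${\rm div}\cof D^2\psi=0$. Conversely, the condition says that $(\partial_ye_{11}-\partial_xe_{12},\,\partial_ye_{12}-\partial_xe_{22})$ is curl-free. This field is therefore the gradient of a distribution $w$, and $w\in L^2_{\rm loc}(U)$ by the lemma of J.-L.~Lions, because $\nabla w\in H^{-1}_{\rm loc}$. The fields $(e_{11},e_{12}+w)$ and $(e_{12}-w,e_{22})$ are then curl-free, and we take their potentials as the components of $v$.
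\end{proof}

Since $0\in Z_h$, the half-line $\{0\}\times[0,+\infty)$ does not meet $\Omega_h$. This is the only geometric fact needed in this subsection. It enters through the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
r^{-2}\|\psi\|_{L^2(B_r)}+r^{-1}\|\nabla\psi\|_{L^2(B_r)}\le C\|D^2\psi\|_{L^2(B_r)},
\end{equation}
valid whenever $\psi$ and $\nabla\psi$ have zero trace on $\{0\}\times(r/2,r)$.

We regard $H^2_0(U)$ as a closed subspace of $H^2(\R^2)$. A function $\phi\in H^2_{\rm loc}(G)$, where $G=\R^2$ or $G=B_1$, is said to be \emph{clamped outside $U$} if $\eta\phi\in H^2_0(U)$ for all $\eta\in C_c^\infty(G)$. Let $\A(y):=\C(y)^{-1}$, with values $\A_f$ and $\A_s$. Allowing complex-valued functions, we set
$$\Q(\phi,\psi):=\int\A(y)D^2\phi:\overline{D^2\psi}\,dx\,dy,\qquad|M|_\A^2:=\A M:\overline M.$$
If $M^D$ is the traceless part of $M$, then
\begin{equation}\label{eq:A}
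|M|^2_{\A_i}=\frac{|M^D|^2}{2\mu_i}+\frac{|\tr M|^2}{4\kappa_i},\qquad i=f,s.
\end{equation}
Thus \eqref{eq:mono} means that $\A_f-\A_s\ge0$. For $\psi\in C_c^\infty$, integration by parts gives $\int(D^2\phi)^D:(D^2\psi)^D=\frac12\int\Delta\phi\,\Delta\psi$. Consequently, if the shear modulus has a constant value $\mu_*$ on the support of $\psi$, and $\kappa(y)$ stands for $\kappa_f$ or $\kappa_s$ according to the sign of $y$, then
\begin{equation}\label{eq:null}
\Q(\phi,\psi)=\frac14\int\Big(\frac1{\mu_*}+\frac1{\kappa(y)}\Big)\Delta\phi\,\overline{\Delta\psi}\,dx\,dy.
\end{equation}

\begin{proposition}\label{prop:airy}
Let $0\in Z_h$, and let $\sigma:=\C(y)(Eu-E_0)$, extended by zero outside $\Omega_h$. Then:
\begin{enumerate}
\item[1.] There exists $\phi\in H^2_{\rm loc}(\R^2)$, clamped outside $\Omega_h$, such that $\cof D^2\phi=\sigma$ and
\begin{equation}\label{eq:airy}
\Q(\phi,\psi)=-e_0\int_{\{y>0\}}\partial_y^2\psi\,dx\,dy
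\end{equation}
for all real $\psi\in H^2_0(\Omega_h)$ with compact support in $\R^2$.
\item[2.] For all small $r$, and all $g\in AP(a,b)$ with $\Omega_g\Delta\Omega_h\subset B_r$,
\begin{equation}\label{eq:almost}
\Su(h)-\Su(g)\le C\Big(r^2+\int_{B_{2r}}|D^2\phi|^2\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Since $u$ minimizes $\W(\cdot,h)$, the stress $\sigma$ is orthogonal to every square-integrable strain $Ev$ with $v\in H^1_{\rm loc}(\Omega_h;\R^2)$. By Lemma \ref{lem:SV}, these strains form the orthogonal complement of $\{\cof D^2\psi:\psi\in C_c^\infty(\Omega_h)\}$. Hence $\cof D^2\psi_k\to\sigma$ in $L^2$ for some $\psi_k\in C_c^\infty(\Omega_h)$. By \eqref{eq:poincare}, $\psi_k$ converges in $H^2_{\rm loc}(\R^2)$, and we call $\phi$ the limit. Equation \eqref{eq:airy} is the identity $\int Eu:\cof D^2\psi=0$, because $Eu=\A\sigma+E_0$ in $\Omega_h$ and $\A\cof M:\cof M'=\A M:M'$ by \eqref{eq:A}.

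For Assertion 2., let $U:=\Omega_h\cup B_r$, which is a subgraph and hence simply connected. Let $e$ be $Eu$ extended by zero, and let $\eta\in C_c^\infty(B_{2r})$ be a standard cut-off function equal to $1$ on $B_{3r/2}$. If $\psi\in C_c^\infty(U)$, then $(1-\eta)\psi\in C_c^\infty(\Omega_h)$, and $\psi$ vanishes near $\{0\}\times[r,2r]$. By Lemma \ref{lem:SV} and \eqref{eq:poincare},
$$\Big|\int e:\cof D^2\psi\Big|=\Big|\int e:\cof D^2(\eta\psi)\Big|\le C\|e\|_{L^2(B_{2r})}\|D^2\psi\|_{L^2(B_{2r})}.$$
The Hahn-Banach theorem gives $e'\in L^2(\R^2;\Ms)$, vanishing outside $B_{2r}$, such that $\|e'\|_{L^2}\le C\|e\|_{L^2(B_{2r})}$ and $\int(e-e'):\cof D^2\psi=0$ for all such $\psi$. Thus $e-e'=Ev$ in $U$ for some $v\in H^1_{\rm loc}(U;\R^2)$. Since $\Omega_g\subset U$, and $Ev=Eu$ outside $B_{2r}$,
$$\W(v,g)\le\W(u,h)+C\int_{B_{2r}}(|e|^2+e_0^2)\le\W(u,h)+C\int_{B_{2r}}(|D^2\phi|^2+e_0^2).$$
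We conclude by Lemma \ref{lem:pen}.
\end{proof}

\subsection{Decay estimate}
In this subsection $0\in Z_h\setminus N_h$ and $\theta^+>0$. In polar coordinates $(r,\vt)$, the tangent cone to $\Omega_h$ at the origin is
$$\Sigma:=\{r>0,\ -\pi-\theta^-<\vt<\theta^+\}.$$
Its complement $V$ is a closed convex cone containing ${\bf e_2}$. Either $V$ has interior points, or $V$ is a half-line, in which case $\C_f\ne\C_s$.

\begin{lemma}\label{lem:cone}
Let $\phi=r^{1+\zeta}w(\vt)\in H^2_{\rm loc}(\R^2)$, where $\zeta$ is a complex number with $0<\re\zeta\le1/2$. Suppose that $\phi$ is clamped outside $\Sigma$ and that $\Q(\phi,\psi)=0$ for all $\psi\in C_c^\infty(\Sigma)$. Then $\phi=0$.
\end{lemma}

\begin{proof}
The function $w$ is $C^1$, and $w=w'=0$ at $\vt=\theta^+$ and at $\vt=-\pi-\theta^-$. By \eqref{eq:null}, $\phi$ is biharmonic in $\Sigma\setminus\{y=0\}$. On the corresponding intervals of $\vt$ this reads
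\begin{equation}\label{eq:ode}
\big(\partial_\vt^2+(\zeta+1)^2\big)\big(\partial_\vt^2+(\zeta-1)^2\big)w=0.
\end{equation}
Hence $H:=D^2\phi=r^{\zeta-1}\Phi(\vt)$, where $\Phi$ is bounded and has one-sided limits everywhere. We write $\alpha:=\re\zeta$.

\textbf{Step 1} (Translation). Let $\tau=(\tau_1,\tau_2)$ be the unit vector bisecting $V$, so that $\tau_2>0$. Let $\phi_\tau:=\phi(\cdot+\tau)$ and $H_\tau:=D^2\phi_\tau$. Since $V+\tau\subset V$, the function $\phi_\tau$ is clamped outside $\Sigma$. For large $R$, let $\eta\in C_c^\infty(B_{2R};[0,1])$ be a standard cut-off function equal to $1$ on $B_R$. By density, $\Q(\phi,\eta(\phi-\phi_\tau))=0$. Where $|z|$ is comparable to $R$, we have
$$|H|+|\nabla(\phi-\phi_\tau)|\le CR^{\alpha-1},\qquad|\phi-\phi_\tau|\le CR^\alpha.$$
So the terms containing derivatives of $\eta$ are $O(R^{2\alpha-1})$. Taking twice the real part, we get
$$\int\eta\,|H-H_\tau|_\A^2+\int\eta\,\big(|H|_\A^2-|H_\tau|_\A^2\big)=O(R^{2\alpha-1}).$$
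We change variables in the term with $|H_\tau|^2_\A$. The difference $\A(y)-\A(y-\tau_2)$ equals $\A_f-\A_s$ for $0<y<\tau_2$ and vanishes elsewhere, while $|\eta-\eta(\cdot-\tau)|\le C/R$. Therefore
\begin{equation}\label{eq:translate}
\int\eta\,|H-H_\tau|_\A^2+\int_{\{0<y<\tau_2\}}\eta(\cdot-\tau)\,|H|^2_{\A_f-\A_s}\le CR^{2\alpha-1}.
\end{equation}
Both integrands are nonnegative by \eqref{eq:mono}. Let $R\to+\infty$. If $\alpha<1/2$, then $H=H_\tau$. Since $H$ vanishes at infinity, $H=0$, and $\phi=0$ by \eqref{eq:poincare}.

We are left with $\alpha=1/2$. Then both integrals in \eqref{eq:translate} are finite with $\eta$ replaced by $1$. Now $|H|^2=|\Phi(\vt)|^2/r$, and $1/r$ is not integrable on a half-strip. Considering half-strips along the $x$-axis and along $\partial\Sigma$, we deduce that:
\begin{enumerate}
\item[(a)] $|\Phi|_{\A_f-\A_s}=0$ on the film side of the interface, that is, as $\vt\downarrow0$ and, if $\theta^->0$, as $\vt\uparrow-\pi$.
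\item[(b)] If $V$ has interior points, then $\Phi$ tends to zero at both ends of the interval $(-\pi-\theta^-,\theta^+)$. Indeed, $\tau$ is then interior to $V$, so $H_\tau=0$ on a half-strip of $\Sigma$ along each side of $\Sigma$.
\end{enumerate}

\textbf{Step 2} (The case $\mu_f=\mu_s$). By \eqref{eq:null}, the function
$$\Big(\frac1{\mu_f}+\frac1{\kappa(y)}\Big)\Delta\phi=:r^{\zeta-1}q(\vt)$$
is harmonic in the whole of $\Sigma$, so that $q''+(1-\zeta)^2q=0$. Moreover, $q$ has two zeros at a distance $\omega\in(0,2\pi)$. If $V$ has interior points, this follows from (b). If $V$ is a half-line, then $\kappa_f<\kappa_s$, and (a) gives $q(0)=q(-\pi)=0$. The real part of $(1-\zeta)\omega$ lies in $(0,\pi)$, so $\sin((1-\zeta)\omega)\ne0$ and $q=0$. Thus $w''+(1+\zeta)^2w=0$. Since $w(\theta^+)=w'(\theta^+)=0$, we obtain $w=0$.

\textbf{Step 3} (The case $\mu_f<\mu_s$). By (a) and \eqref{eq:A}, $\Phi^D(0+)=0$. In polar coordinates this means that
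$$w'(0)=0\quad\text{and}\quad w''(0+)=(\zeta^2-1)w(0).$$
The solutions of \eqref{eq:ode} satisfying these two conditions form a two-dimensional space, which contains
$$w_\pm(\vt):=e^{\pm i\zeta\vt}(\cos\vt\mp i\zeta\sin\vt),\qquad\text{with}\quad w_\pm'(\vt)=(\zeta^2-1)e^{\pm i\zeta\vt}\sin\vt.$$
Their Wronskian
$$w_+w_-'-w_-w_+'=-2i\zeta(\zeta^2-1)\sin^2\vt$$
does not vanish at $\vt=\theta^+$. Hence $w_\pm$ span the space, and $w(\theta^+)=w'(\theta^+)=0$ forces $w=0$ on $(0,\theta^+)$. If $\theta^->0$, the same argument applies to the film sector on the left. Thus $\phi=0$ in $\{y>0\}$, and we may replace $\A$ by $\A_s$ in the equation. So $\phi$ is biharmonic, hence analytic, in the connected set $\Sigma$. Since it vanishes on an open subset, $\phi=0$.
\end{proof}

\begin{proposition}[Decay estimate]\label{prop:decay}
Let $0\in Z_h\setminus N_h$ with $\theta^+>0$, and let $\phi$ be the Airy function of Proposition \ref{prop:airy}. Then
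$$\liminf_{r\downarrow0}\frac1r\int_{B_r}|D^2\phi|^2=0.$$
\end{proposition}

\begin{proof}
Let $\Y$ be the space of complex functions $\xi\in H^2(B_1)$ which are clamped outside $\Sigma$ and satisfy $\Q(\xi,\psi)=0$ for all $\psi\in C_c^\infty(\Sigma\cap B_1)$. By \eqref{eq:poincare}, $\Y$ is a Hilbert space with the norm $\|\xi\|:=\|D^2\xi\|_{L^2(B_1)}$. By density, $\Q(\xi,\eta\xi)=0$ for all $\xi\in\Y$ and $\eta\in C_c^\infty(B_1)$.

\textbf{Step 1} (Compactness). Suppose that $\xi_n\rightharpoonup\xi$ weakly in $H^2(B_1)$, that $\xi\in\Y$, and that $\Q(\xi_n,\eta\xi_n)\to0$ for all real $\eta\in C_c^\infty(B_1)$. Then $\xi_n\to\xi$ strongly in $H^2_{\rm loc}(B_1)$. Indeed, by Rellich's theorem the terms of $\Q(\xi_n,\eta\xi_n)$ containing derivatives of $\eta$ converge to those of $\Q(\xi,\eta\xi)=0$. Hence $\int\eta|D^2\xi_n|_\A^2\to\int\eta|D^2\xi|_\A^2$.

\textbf{Step 2} (Blow-up). Let $J(r):=\int_{B_r}|D^2\phi|^2$, and assume by contradiction that $J(r)\ge c_0r$ for some $c_0>0$ and all small $r$. Choose $r_n\le1/n$ with $J(r_n)/r_n\le2\inf_{r\le1/n}J(r)/r$, and let
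$$\xi_n(z):=\frac{\phi(r_nz)}{r_n\sqrt{J(r_n)}}.$$
Then
\begin{equation}\label{eq:lower}
\int_{B_1}|D^2\xi_n|^2=1,\qquad\int_{B_\rho}|D^2\xi_n|^2\ge\frac\rho2\quad\text{for }0<\rho<1.
\end{equation}
By \eqref{eq:poincare}, a subsequence converges weakly in $H^2(B_1)$ to some $\xi$. The function $\xi_n$ is clamped outside $\Omega_n:=\Omega_h/r_n$, and solves \eqref{eq:airy} in $\Omega_n$ with $e_0$ replaced by $e_0r_n/\sqrt{J(r_n)}\to0$. In particular, $\Q(\xi_n,\eta\xi_n)\to0$ for all real $\eta\in C_c^\infty(B_1)$.

By \eqref{eq:angles}, each compact subset of $\Sigma$ is eventually contained in $\Omega_n$. So $\Q(\xi,\psi)=0$ for $\psi\in C_c^\infty(\Sigma\cap B_1)$. Again by \eqref{eq:angles}, for each $\ep>0$ we eventually have $\Omega_n\cap B_1\subset\Sigma+\ep{\bf e_2}$. Thus $\eta\xi\in H^2_0(\Sigma+\ep{\bf e_2})$ for all $\ep>0$ and $\eta\in C_c^\infty(B_1)$, and $\eta\xi\in H^2_0(\Sigma)$ by the continuity of translations. Hence $\xi\in\Y$. By Step 1, $\xi$ inherits the lower bound in \eqref{eq:lower}.

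\textbf{Step 3} (A homogeneous solution). The dilations
$$(T_\rho\xi)(z):=\rho^{-3/2}\xi(\rho z),\qquad0<\rho\le1,$$
form a commutative semigroup of bounded operators on $\Y$, with $\|T_\rho\xi\|^2=\rho^{-1}\int_{B_\rho}|D^2\xi|^2$. By Step 1, $T:=T_{1/2}$ is compact. The limit found in Step 2 satisfies $\|T^k\xi\|^2\ge1/2$ for all $k\ge1$. So the spectral radius of $T$ is at least $1$, and $T$ has an eigenvalue of modulus at least $1$.

The corresponding eigenspace is finite-dimensional and invariant under all the $T_\rho$, and therefore contains a common eigenvector $\xi_*\neq0$. Its eigenvalue is a continuous multiplicative function of $\rho$, so it has the form $\rho^{\zeta-1/2}$, and $\re\zeta\le1/2$ by the choice of the eigenspace. Thus $\xi_*$ is homogeneous of degree $1+\zeta$. Moreover $\re\zeta>0$, because $\int_{B_\rho}|D^2\xi_*|^2=\rho^{2\re\zeta}\|\xi_*\|^2$ tends to zero with $\rho$. The homogeneous extension of $\xi_*$ to $\R^2$ contradicts Lemma \ref{lem:cone}.
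\end{proof}

\section{Contact-angle conditions}\label{sec:YD}

By \eqref{eq:almost} and the decay estimate, only lengths remain to be compared.

\begin{proposition}\label{prop:angle}
Let $0\in Z_h\setminus N_h$ with $\theta^+>0$. Then $\theta^-=0$ and $\cos\theta^+=\beta$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:decay} there are radii $r_n\downarrow0$ with $\int_{B_{2r_n}}|D^2\phi|^2=o(r_n)$. We follow the path of $h$ from the origin to the right and to the left, up to the first points $z_n^+$ and $z_n^-$ of $\partial B_{r_n}$. By \eqref{eq:angles},
$$z_n^\pm/r_n\to\nu^\pm:=(\pm\cos\theta^\pm,\sin\theta^\pm).$$
Each of the two arcs costs at least $\beta r_n$. If its angle is positive, then for large $n$ it meets the $x$-axis only at the origin, and costs at least $r_n$.

If we replace the arc from $z_n^-$ to $z_n^+$ by another path in $\overline{B_{r_n}}$, the new profile $g$ satisfies $\Omega_g\Delta\Omega_h\subset B_{r_n}$. By \eqref{eq:replace} and \eqref{eq:almost}, the cost decreases by at most $o(r_n)$.

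Suppose that $\theta^->0$. The segment from $z_n^-$ to $z_n^+$ then gives $|\nu^+-\nu^-|\ge2$. This is impossible for two unit vectors in $\{y>0\}$. Hence $\theta^-=0$ and $\nu^-=(-1,0)$.

Now fix $t\in(-1,\cos\theta^+)$. We go from $z_n^-$ vertically down to the $x$-axis, along the axis to $(tr_n,0)$, and straight to $z_n^+$. For large $n$ this is a path in $\overline{B_{r_n}}$. Comparing its cost with $(\beta+1)r_n$, we obtain in the limit $\beta(1+t)+|\nu^+-(t,0)|\ge\beta+1$, that is,
$$G(t):=\beta t+|\nu^+-(t,0)|\ge G(0).$$
Note that $G'(0)=\beta-\cos\theta^+$. If $\theta^+<\pi/2$, then $0$ is an interior minimum point, and $\cos\theta^+=\beta$. If $\theta^+=\pi/2$, the values $t<0$ give $\beta=G'(0)\le0$, so again $\beta=0=\cos\theta^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:YD}]
The angles exist by Proposition \ref{prop:tangent}. Let $x\in Z_h\setminus N_h$; this includes all island borders, since one of their angles is zero. By Proposition \ref{prop:angle} and its mirror image, one of the angles $\theta^\pm(x)$ is zero, and the other is either zero or $\arccos\beta$.

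If $\beta=1$, both angles are zero, which is Assertion 1.\ in this case. If $\beta<1$, Assertion 3.\ of Proposition \ref{prop:tangent} shows that an angle is zero only if $h$ vanishes identically on that side near $x$. Hence $x$ is not a valley, and at an island border the angle on the side of the island is $\arccos\beta$. This proves Assertions 1.\ and 2.

Finally, if $\beta\ne0$, both angles are smaller than $\pi/2$. By Assertion 2.\ of Proposition \ref{prop:tangent}, $h$ is continuous in a neighborhood of $x$, and so $(x,0)\notin\Gamma_h^{jump}$. This proves Assertion 3.
\end{proof}

\end{document}
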